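# Complementary Graph Entropy, Substitution of Graphs, and Universal Linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complementary graph entropy $\overline H$ is the least rate for zero-error source coding with side information at the decoder. Charpenay, Le Treust and Roumy expressed $\overline H$ of a disjoint union through $\overline H$ of an AND product, and deduced that $\overline H$ is additive on products of perfect graphs. We extend their identity to the substitution of arbitrary graphs into an arbitrary graph. The same coding idea shows that lexicographic and strong products always have equal Shannon capacity. We then characterize the least rate that a source can add to an independent source, with a single-letter formula for all quasi-line graphs. As a result, a graph linearizes with every partner under every distribution if and only if it is perfect. In particular, the pentagon does not. We also show that $\overline H$ is not subadditive under the union of edge sets.

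## I. Introduction

An encoder observes an i.i.d. source. A decoder that holds correlated side information must recover it without any error. We study the rate needed when the source is assembled from simpler ones.

### A. Optimal rate and linearization

Such a problem is described by a probabilistic graph $G$, whose edges join the source symbols that the side information may fail to separate. Let $H_\chi(G)$ be the least entropy of a proper coloring of $G$. The optimal rate is [3]

$$\overline H(G)=\lim_{n\to\infty}\tfrac1nH_\chi(G^{\wedge n}),\tag{1}$$

which equals the complementary graph entropy of Körner and Longo [4], [5].

Two independent sources give an AND product, and $\overline H(G\wedge X)\le\overline H(G)+\overline H(X)$ [6]. We say that $G$ *linearizes with* $X$ when equality holds.

### B. Layered sources and partner sources

The main theorem of Charpenay, Le Treust and Roumy [1] states that, if $kP_A$ has integer entries,

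$$\overline H\Big(\bigsqcup_{a}^{P_A}G_a\Big)=\frac1k\,\overline H\Big(\bigwedge_aG_a^{\wedge kP_A(a)}\Big).\tag{2}$$

They deduce that perfect graphs linearize with one another and with the uniform pentagon $G_5$. This suggests two questions.

In a disjoint union, the decoder knows the label $a$ of each symbol. Suppose instead that labels can be confused according to a graph $F$, and that the side information inside a class is usable only once the label is known. The characteristic graph is then a *substitution*. Does (2) extend to it?

Secondly, which graphs linearize with *every* partner? The pentagon is a natural candidate, since $\overline H(G_5)$ is known and $G_5$ linearizes with itself and with all perfect graphs.

### C. Related work

The sequel [2] to [1] treats channel coding as well, and derives a non-linearizing pair from Haemers' bound for the Schläfli graph. Vrana [8], refining Zuiddam's duality [9], writes $\overline H$ as a maximum of additive functionals. His theorem implies (2), and also that perfect graphs linearize with every partner. His bounds for substitutions contain the inequality "$\ge$" of our Theorem III.1, but not the reverse one.

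Körner entropy is additive under substitution [11] and subadditive under the union of edge sets [15]. To our knowledge, it was not known whether $\overline H$ has the second property.

For the Shannon capacity $\Theta$, Sason [10] shows that the value on a lexicographic product lies between $\Theta(F)\Theta(G)$ and $\Theta(F\wedge G)$. He poses an open problem on the relation between the two products.

The ratio $\sup_X\Theta(G\wedge X)/\Theta(X)$ is a potential capacity in the sense of [14]. It is at least the Lovász number $\vartheta(G)$ by Acín et al. [12], and at most the fractional packing number $\alpha^*(G)$ by Hales [13]. We know of no earlier determination of it for the pentagon.

Our proofs borrow several ideas:

- block Markov coding [16], and the removal of a catalyst by taking powers, as in [17];
- the use of a complement graph as partner [12], [13];
- the polynomials that bound Sperner capacity [18], [19];
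- the removal of unwanted matrix entries at polynomial cost, as in Bini's treatment of border rank [20].

### D. Contributions

We extend (2) to every substitution. We then give a formula for the least rate that $G$ can add to a partner, and reduce it to a single letter for quasi-line graphs. Finally, we prove that the perfect graphs are the only ones that linearize with every partner under every distribution.

Section II fixes the notation. The main theorems are in Section III and their consequences in Section IV. Section V works out the pentagon, and Sections VI–VIII contain the main proofs.

## II. Notations and definitions

A probabilistic graph $G=(\mathcal V,\mathcal E,P)$ is a finite simple graph with a distribution on its vertices. We write $v\simeq v'$ if $v,v'$ are equal or adjacent. The complement $G^c$ carries the same distribution. We write $G\subseteq G'$ if $G'$ is obtained from $G$ by adding edges, in which case $\overline H(G)\le\overline H(G')$. The subgraph induced by $\mathcal S$ is $G[\mathcal S]$. Logarithms are in base 2.

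**Definition II.1 (Products).** In the AND (strong) product $G_1\wedge G_2$, we have $(v_1,v_2)\simeq(v_1',v_2')$ iff $v_1\simeq v_1'$ and $v_2\simeq v_2'$. The OR product is $G_1\vee G_2=(G_1^c\wedge G_2^c)^c$. Both carry the product distribution.

**Definition II.2 (Substitution).** Let $F$ have vertex set $\mathcal A$ and distribution $P_A$, and let $G_a=(\mathcal V_a,\mathcal E_a,P_a)$ for $a\in\mathcal A$. The graph $F\circ(G_a)$ has vertices $(a,v)$ with $v\in\mathcal V_a$, of probability $P_A(a)P_a(v)$. Two vertices $(a,v),(a',v')$ are adjacent iff $a,a'$ are adjacent in $F$, or $a=a'$ and $vv'\in\mathcal E_a$.

An edgeless $F$ gives the disjoint union $\bigsqcup_a^{P_A}G_a$. Taking every $G_a=G$ gives the lexicographic product $F\circ G$.

**Definition II.3 (Capacities).** Let $\alpha$ be the independence number, and let $\mathcal T^n_\epsilon$ be the set of words whose type is $\epsilon$-close to $P$. Then

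$$\Theta(G)=\lim_n\alpha(G^{\wedge n})^{1/n},\qquad C(G)=\lim_{\epsilon\to0}\limsup_n\tfrac1n\log\alpha\big(G^{\wedge n}[\mathcal T^n_\epsilon]\big)\le\log\Theta(G).$$

**Theorem II.4 (from [7], [8]).** *We have $\overline H(G)+C(G)=H(P)$, and $\overline H$ is continuous in $P$. Moreover, there is a family $\Phi$ of nonnegative invariants of probabilistic graphs such that $\overline H=\max_{\phi\in\Phi}\phi$, and every $\phi\in\Phi$ satisfies*

$$\phi(G_1\wedge G_2)=\phi(G_1)+\phi(G_2),\qquad \phi\Big(\bigsqcup_a^{P_A}G_a\Big)=\sum_aP_A(a)\phi(G_a),$$

*as well as $\phi(G)=H(P)$ when $G$ is complete.*

Here $\phi$ is $H(P)$ minus the logarithmic probabilistic refinement of a spectral point [8, Theorem 1.1 and Proposition 3.3]. We shall often use the consequences

$$\overline H(G^{\wedge n})=n\overline H(G),\qquad\overline H(G_1)\le\overline H(G_1\wedge G_2)\le\overline H(G_1)+\overline H(G_2).\tag{3}$$

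**Definition II.5 (Körner and clique entropies).** The Körner entropy $H_\kappa(G)$ is the minimum of $I(V;W)$ over random independent sets $W$ containing $V\sim P$. The clique entropy [3] is $H_\omega(G)=H(P)-H_\kappa(G^c)$.

Let $Q(G)$ be the set of $b\in\mathbb R_{\ge0}^{\mathcal V}$ whose sum over each clique is at most 1. Thus $\alpha^*(G)=\max_{b\in Q(G)}\sum_vb_v$.

**Theorem II.6 (from [3], [21]).** *We have $\overline H\le H_\kappa$ and*

$$H_\omega(G)=\min_{b\in Q(G)}\sum_vP(v)\log(1/b_v).$$

*If $G$ is perfect, then $H_\omega(G)=H_\kappa(G)$.*

A graph is *quasi-line* if the neighborhood of each vertex is a union of two cliques. Line graphs, cycles and complements of cycles are quasi-line.

For $N\ge2w$, the graph $\mathrm{Web}(N,w)$ has vertices $0,\dots,N-1$, with distinct vertices adjacent when their cyclic distance is less than $w$. We have $C_N=\mathrm{Web}(N,2)$ and $C_{2k+1}^c\cong\mathrm{Web}(2k+1,k)$.

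## III. Main results

**Theorem III.1.** *For all probabilistic graphs $F$, $(G_a)_{a\in\mathcal A}$ and $X$,*

$$\overline H\big((F\circ(G_a))\wedge X\big)=\overline H\Big(F\wedge\Big(\bigsqcup_a^{P_A}G_a\Big)\wedge X\Big).\tag{4}$$

*If $kP_A$ has integer entries, then*

$$\overline H\big(F\circ(G_a)\big)=\frac1k\,\overline H\Big(F^{\wedge k}\wedge\bigwedge_aG_a^{\wedge kP_A(a)}\Big).\tag{5}$$

An edgeless factor does not change $\overline H$, so (2) is the case of (5) in which $F$ has no edge. The presence of $X$ in (4) allows the theorem to be iterated on nested substitutions.

**Definition III.2 (Marginal rate).** The marginal rate of $G$ is

$$\underline H(G)=\inf_X\big[\overline H(G\wedge X)-\overline H(X)\big].$$

We have $\underline H(G)\le\overline H(G)$, with equality exactly when $G$ linearizes with every $X$.

**Theorem III.3.** *For every probabilistic graph $G$,*

$$\underline H(G)=\lim_{n\to\infty}\tfrac1n\,C\big((G^{\wedge n})^c\big)\ \ge\ H_\omega(G).\tag{6}$$

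*If $G$ is quasi-line, then $\underline H(G)=H_\omega(G)$, whatever its distribution.*

**Theorem III.4.** *For a graph $(\mathcal V,\mathcal E)$, the following are equivalent:*

1. *it is perfect;*
2. *for every $P$, the graph $(\mathcal V,\mathcal E,P)$ linearizes with every probabilistic graph;*
3. *the same holds for every $P$ with full support.*

Theorems III.3 and III.4 are proved in Sections VII and VIII.

### A. Proof of Theorem III.1

Write $G\preceq G'$ if $\overline H(G\wedge X)\le\overline H(G'\wedge X)$ for all $X$, and $G\equiv G'$ if both directions hold. The relation $\preceq$ is transitive, is preserved by AND products, and is implied by $G\subseteq G'$. By Theorem II.4, $G\equiv G'$ whenever $\phi(G)=\phi(G')$ for all $\phi\in\Phi$.

We need two lemmas, proved in Section VI and Appendix A. The first one is the coding step.

**Lemma 1.** *We have $F\circ(G_a)\preceq F\wedge\bigsqcup_a^{P_A}G_a$.*

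**Lemma 2.** *If $G\wedge Z\preceq G'\wedge Z$ for some $Z$, then $G\preceq G'$.*

Put $S=F\circ(G_a)$ and $U=\bigsqcup_a^{P_A}G_a$. By Lemma 1, (4) will follow from $F\wedge U\preceq S$. Define

$$\Pi=\bigwedge_aG_a,\qquad\Pi_a=\bigwedge_{a'\ne a}G_{a'},\qquad Z=\bigsqcup_a^{P_A}\Pi_a,$$

where an empty product is a single vertex. For every $\phi\in\Phi$,

$$\phi(U\wedge Z)=\sum_aP_A(a)\big(\phi(G_a)+\phi(\Pi_a)\big)=\phi(\Pi),$$

so $U\wedge Z\equiv\Pi$.

Let $T$ be obtained from $S$ by substituting $\Pi_a$ for each vertex $(a,v)$. A vertex $(a,v,u)$ of $T$ consists of a label $a$ and a vertex $(v,u)$ of $\Pi$. Hence $T$ has the same vertices and distribution as $F\wedge\Pi$.

We claim that $F\wedge\Pi\subseteq T$. Let $(a,v,u)$ and $(a',v',u')$ be adjacent in $F\wedge\Pi$. If $(a,v)\ne(a',v')$, these two vertices of $S$ are adjacent. Otherwise $u$ and $u'$ are adjacent in $\Pi_a$. Both cases give an edge of $T$.

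Now apply Lemma 1 to $T$, with $S$ as the outer graph. The disjoint union that appears has $\phi$-value $\sum_{a,v}P_A(a)P_a(v)\phi(\Pi_a)=\phi(Z)$. Therefore

$$F\wedge U\wedge Z\equiv F\wedge\Pi\preceq T\preceq S\wedge Z.$$

Lemma 2 removes $Z$, which proves (4).

For (5), take $X$ to be a single vertex. Then use $k\overline H(F\wedge U)=\overline H(F^{\wedge k}\wedge U^{\wedge k})$ and $U^{\wedge k}\equiv\bigwedge_aG_a^{\wedge kP_A(a)}$. ∎

## IV. Consequences

### A. Substitutions and lexicographic products

The equivalence of linearizations in [1] extends to every outer graph.

**Corollary IV.1.** *If $P_A$ has full support, then*

$$\overline H(F\circ(G_a))=\overline H(F)+\sum_aP_A(a)\overline H(G_a)\iff\overline H\Big(F\wedge\bigwedge_aG_a\Big)=\overline H(F)+\sum_a\overline H(G_a).$$

*Proof.* By (4) and Theorem II.4, each equality holds iff a single $\phi\in\Phi$ attains the maximum on $F$ and on every $G_a$. ∎

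The channel version of Lemma 1 determines the relation between the two products compared in [10]. It is proved in Appendix B.

**Corollary IV.2.** *For all graphs $F$ and $G$, we have $\Theta(F\circ G)=\Theta(G\circ F)=\Theta(F\wedge G)$.*

### B. Potential capacity

For quasi-line graphs, the potential capacity reaches the top of the interval $[\vartheta,\alpha^*]$. The proof is in Appendix D.

**Corollary IV.3.** *If $G$ is quasi-line, then*

$$\sup_X\frac{\Theta(G\wedge X)}{\Theta(X)}=\alpha^*(G).$$

*For the pentagon this value is $5/2$, whereas $\Theta(C_5)=\sqrt5$.*

### C. OR product and union of edge sets

We have $G_1\wedge G_2\subseteq G_1\circ G_2\subseteq G_1\vee G_2$. By Theorem III.1, the first two graphs have the same $\overline H$. The third behaves differently.

**Corollary IV.4.**

1. *If $G^c$ is quasi-line, then $\frac1n\overline H(G^{\vee n})\to H_\kappa(G)$.*
2. *There exist $G_1,G_2$ with $\overline H(G_1\vee G_2)>\overline H(G_1)+\overline H(G_2)$.*
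3. *There exist $G',G''$, with the same vertices and distribution, whose edge union satisfies $\overline H(G'\cup G'')>\overline H(G')+\overline H(G'')$.*

*Proof.* For item 1, apply Theorem III.3 to $G^c$. It gives $\frac1nC(G^{\vee n})\to H(P)-H_\kappa(G)$, and Theorem II.4 concludes.

For item 2, recall that $H_\kappa(G_5)=\log\frac52$ and $\overline H(G_5)=\frac12\log5$ [4]. If $\overline H$ were subadditive under $\vee$, item 1 would give $\log\frac52\le\frac12\log5$, which is false.

For item 3, write $G_1\vee G_2=G'\cup G''$. Here $G'$ joins the pairs whose first coordinates are adjacent, and $G''$ those whose second coordinates are adjacent. A coloring of $G_1^{\wedge n}$, applied to the first coordinates, colors $G'^{\wedge n}$. Hence $\overline H(G')\le\overline H(G_1)$, and likewise $\overline H(G'')\le\overline H(G_2)$. ∎

## V. Example

Number the vertices of the pentagon $0,\dots,4$ in cyclic order, and let

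$$M=\begin{pmatrix}-1&0&1&2&0\\-2&-1&0&1&-1\\-3&-2&-1&0&-2\\-1&0&1&2&0\\1&1&1&1&1\end{pmatrix}.$$

This matrix has rank 2 and a nonzero diagonal. It vanishes at $(v,v')$ for each edge with $v<v'$. Since $C_5$ is self-complementary, Lemma 4 below gives

$$2^n\le\Theta(C_5^{\vee n})\le(4n+1)2^n,$$

where the lower bound comes from a product of independent sets.

Take $X=G_5^{\vee48}$. Since $193\cdot2^{48}<5^{24}$, inequality (7) below yields

$$\overline H(G_5\wedge X)-\overline H(X)\le1+\frac{\log193}{48}<\frac12\log5=\overline H(G_5).$$

So the pentagon does not linearize with $X$. By Theorem III.3, its marginal rate is exactly one bit.

## VI. Proof of Lemma 1

The idea is to encode each block of symbols jointly with the labels of the next block.

The graphs $S=F\circ(G_a)$ and $U=\bigsqcup_a^{P_A}G_a$ have the same vertex set $\mathcal V$ and the same distribution. Let $X$ have vertex set $\mathcal Z$. Fix a coloring

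$$c(\mathbf a,\mathbf s,\mathbf z),\qquad(\mathbf a,\mathbf s,\mathbf z)\in\mathcal A^n\times\mathcal V^n\times\mathcal Z^n,$$

of $(F\wedge U\wedge X)^{\wedge n}$ with least entropy $h_n$.

Split a vertex of $(S\wedge X)^{\wedge nm}$ into $m$ blocks $(\mathbf s_t,\mathbf z_t)$ of length $n$. Let $\mathbf a_t$ be the sequence of labels in $\mathbf s_t$. Give this vertex the color

$$\big(\mathbf a_1,\ c(\mathbf a_2,\mathbf s_1,\mathbf z_1),\ \dots,\ c(\mathbf a_m,\mathbf s_{m-1},\mathbf z_{m-1}),\ \mathbf s_m,\mathbf z_m\big).$$

*The coloring is proper.* Consider two vertices that are equal or adjacent and have the same color, and mark the second with primes. By the definition of $S$, we have $\mathbf a_t\simeq\mathbf a_t'$ in $F^{\wedge n}$ for all $t$. Also $\mathbf a_1=\mathbf a_1'$.

Suppose $\mathbf a_t=\mathbf a'_t$ for some $t<m$. Then $\mathbf s_t\simeq\mathbf s_t'$ in $U^{\wedge n}$, because $S$ and $U$ agree within each class. Hence

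$$(\mathbf a_{t+1},\mathbf s_t,\mathbf z_t)\simeq(\mathbf a'_{t+1},\mathbf s'_t,\mathbf z'_t)\quad\text{in }(F\wedge U\wedge X)^{\wedge n}.$$

These triples have the same color under $c$, so they are equal. By induction, the first $m-1$ blocks agree. The last block is part of the color, so the two vertices coincide.

*Rate.* The sequence $\mathbf a_{t+1}$ is independent of $(\mathbf s_t,\mathbf z_t)$ and has law $P_A^n$. Each entry $c(\cdot)$ therefore has entropy $h_n$, and

$$H_\chi\big((S\wedge X)^{\wedge nm}\big)\le(m-1)h_n+n\log\big(|\mathcal A||\mathcal V||\mathcal Z|\big).$$

Divide by $nm$, let $m\to\infty$, and then let $n\to\infty$. ∎

## VII. Proof of Theorem III.3

### A. Preliminary results

Lemma 3 gives both halves of the limit formula.

**Lemma 3.** *Let $Y,Z$ be probabilistic graphs, and let $Y$ have distribution $P$. Then:*

1. $\overline H(Y\wedge Y^c)\le H(P)$;
2. $H_\chi(Y\wedge Z)\ge\overline H(Z)+C(Y^c)$.

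*Proof.* For item 1, take $(x^n,y^n)$ with joint type $\epsilon$-close to $P\times P$. Form the word of length $2n$ that lists the pairs $(x_t,y_t)$ and then the pairs $(y_t,x_t)$. Its type is also $\epsilon$-close to $P\times P$.

Two distinct vertices are non-adjacent in $Y$ or in $Y^c$, and every $x_t$ and $y_t$ occurs once in each factor. These words thus form an independent set of $(Y\wedge Y^c)^{\wedge2n}$, of size at least $2^{2nH(P)-o(n)}$. Hence $C(Y\wedge Y^c)\ge H(P)$, and Theorem II.4 gives item 1.

For item 2, let $K$ be the complete graph with the vertices and distribution of $Y$. Let $c$ and $c'$ be optimal colorings of $Y\wedge Z$ and $(Y^c)^{\wedge m}$. Give the vertex $(y^m,z^m)$ of $(K\wedge Z)^{\wedge m}$ the color

$$\big(c(y_1,z_1),\dots,c(y_m,z_m),\ c'(y^m)\big).$$

Suppose that two vertices have the same color and that $z^m\simeq z'^m$. For each $t$ there are two cases:

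- $y_t\simeq y_t'$ in $Y$, which forces $(y_t,z_t)=(y_t',z_t')$;
- $y_t$ and $y_t'$ are adjacent in $Y^c$.

Thus $y^m\simeq y'^m$ in $(Y^c)^{\wedge m}$, and $c'$ forces $y^m=y'^m$. The first case then applies to every $t$, so the coloring is proper.

Letting $m\to\infty$ and using Theorem II.4,

$$H(P)+\overline H(Z)=\overline H(K\wedge Z)\le H_\chi(Y\wedge Z)+\overline H(Y^c).$$

Item 2 follows, since $H(P)-\overline H(Y^c)=C(Y^c)$. ∎

The next parameter asks for only one of the two zeros per edge that the usual rank bound would require.

**Definition VII.1 (Ordered rank).** The ordered rank $r(G)$ is the least rank of a real matrix $M$ with nonzero diagonal such that, for some linear order on $\mathcal V$, we have $M(v,v')=0$ whenever $v<v'$ are adjacent.

**Lemma 4.** *If $G$ has $N$ vertices, then*

$$\Theta\big((G^{\wedge n})^c\big)\le\big(n(N-1)+1\big)\,r(G)^n.$$

*Proof.* Take an optimal $M$ and number the vertices $0,\dots,N-1$ in the corresponding order. Put

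$$R(x^n,y^n)=\mathbf 1\Big[\sum_tx_t=\sum_ty_t\Big]\prod_tM(x_t,y_t).$$

The indicator matrix has rank $n(N-1)+1$, and rank is submultiplicative under entrywise products. So $R$ has rank at most $(n(N-1)+1)r(G)^n$. Its diagonal is nonzero.

Let $x^n,y^n$ be adjacent in $G^{\wedge n}$. If their sums differ, then $R(x^n,y^n)=0$. If their sums agree, then $x_t<y_t$ for some $t$, because the words are distinct. These two vertices are adjacent, so $M(x_t,y_t)=0$ and again $R(x^n,y^n)=0$.

Haemers' bound [22] states that $\Theta$ is at most the rank of any matrix with nonzero diagonal that vanishes on all distinct non-adjacent pairs. It applies to $R$ and $(G^{\wedge n})^c$. ∎

**Lemma 5.** *For $N\ge2w$, we have $r(\mathrm{Web}(N,w))\le w$.*

*Proof.* Put $\gamma(y)=y$ for $y\le N-w$, and $\gamma(y)=y-N+w$ otherwise. Two vertices with the same value of $\gamma$ are at cyclic distance $w$, so $\gamma$ is a proper coloring.

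Let $L(x)$ be the set of colors of the neighbors $y>x$ of $x$. Such a neighbor satisfies $y\le x+w-1$ or $y\ge x+N-w+1$. At most $w-1$ neighbors are of the first kind. A neighbor $y$ of the second kind has the same color as $y-N+w$, which lies in $[x+1,w-1]$ and is a neighbor of the first kind. Hence $|L(x)|\le w-1$.

Define

$$M(x,y)=\prod_{\ell\in L(x)}(\gamma(y)-\ell).$$

Each row is a polynomial in $\gamma(y)$ of degree less than $w$, so $M$ has rank at most $w$. The diagonal is nonzero because $\gamma$ is proper. The required zeros follow from the definition of $L(x)$. ∎

Lemma 6 passes from webs to quasi-line graphs. Its proof is in Appendix C.

**Lemma 6.** *Let $G$ be quasi-line, and let $b\in Q(G)$ have positive rational entries. There are positive integers $d$ and $d_v\ge d\,b_v$ such that $B=G\circ(K_{d_v})$ satisfies $r(B)\le d$.*

### B. Main proof of Theorem III.3

*Limit formula.* Let $X_n=(G^{\wedge n})^c$. By (3), Lemma 3(1) and Theorem II.4,

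$$\begin{aligned}n\overline H(G\wedge X_n)&\le\overline H(G^{\wedge n}\wedge X_n)+(n-1)\overline H(X_n)\\&\le nH(P)+(n-1)\overline H(X_n)\\&=C(X_n)+n\overline H(X_n).\end{aligned}$$

Hence, for every $n$,

$$\underline H(G)\le\overline H(G\wedge X_n)-\overline H(X_n)\le\tfrac1nC(X_n).\tag{7}$$

For any $X$, Lemma 3(2) with $Y=G^{\wedge n}$ and $Z=X^{\wedge n}$ gives

$$\tfrac1nH_\chi\big((G\wedge X)^{\wedge n}\big)\ge\overline H(X)+\tfrac1nC(X_n).$$

Thus $\underline H(G)\ge\limsup_n\frac1nC(X_n)$. Together with (7), this proves the equality in (6).

*Lower bound.* A product of independent sets of $G^c$ is independent in $X_n=(G^c)^{\vee n}$. Therefore $\overline H(X_n)\le H_\kappa(X_n)\le nH_\kappa(G^c)$, which means $C(X_n)\ge nH_\omega(G)$.

*Quasi-line graphs.* By (7) and Lemma 4, every probabilistic graph satisfies

$$\underline H(G)\le\log r(G).\tag{8}$$

Take $b$ and $B$ as in Lemma 6, and give each $K_{d_v}$ the uniform distribution. Theorems III.1 and II.4 show that, for all $X$,

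$$\overline H(B\wedge X)=\overline H(G\wedge X)+\sum_vP(v)\log d_v.$$

Applying (8) to $B$, we obtain

$$\underline H(G)=\underline H(B)-\sum_vP(v)\log d_v\le\sum_vP(v)\log\frac d{d_v}\le\sum_vP(v)\log\frac1{b_v}.$$

Positive rational points are dense in $Q(G)$, so Theorem II.6 gives $\underline H(G)\le H_\omega(G)$. ∎

## VIII. Proof of Theorem III.4

### A. Preliminary results

By the strong perfect graph theorem [24], an imperfect graph contains an induced $C_N$ or $C_N^c$ with $N=2k+1\ge5$. These graphs are $\mathrm{Web}(N,w)$ with $w=2$ and $w=k$.

Lovász [23] proved that $\Theta\le\vartheta$ and that, for odd $N$,

$$\vartheta(C_N)=\frac{N\cos(\pi/N)}{1+\cos(\pi/N)},\qquad\vartheta(C_N^c)=1+\frac1{\cos(\pi/N)}.$$

The first value is less than $N/2$. The second is less than $N/k$, because $\cos(\pi/N)>1-5/N^2\ge k/(k+1)$. In both cases,

$$\Theta(\mathrm{Web}(N,w))<N/w.\tag{9}$$

### B. Main proof of Theorem III.4

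If the graph is perfect, then $H_\omega\le\underline H\le\overline H\le H_\kappa=H_\omega$ for every $P$. So statement 1 implies statement 2, which implies statement 3.

Suppose the graph is imperfect. Let $P$ be uniform on an induced $\mathrm{Web}(N,w)$ as above, and put $G=(\mathcal V,\mathcal E,P)$. Vertices of probability zero can be given private colors at no cost. They therefore affect neither $\overline H(G)$ nor $\overline H(G\wedge X)$.

By (8), Lemma 5, (9) and Theorem II.4,

$$\underline H(G)\le\log w<\log N-\log\Theta(\mathrm{Web}(N,w))\le\overline H(G).$$

Hence $\overline H(G\wedge X)<\overline H(G)+\overline H(X)$ for some $X$. Fix this $X$. By continuity, the strict inequality persists when $P$ is replaced by a nearby distribution with full support. So statement 3 fails. ∎

## IX. Conclusion

The identity of [1] holds for every substitution, while the OR product can have a strictly larger $\overline H$ than the AND product. Linearization with all partners, under all distributions, characterizes perfect graphs.

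For a fixed distribution, a quasi-line graph linearizes with every partner iff $\overline H(G)=H_\omega(G)$. For an arbitrary graph we have only the multi-letter criterion given by (6). We have not determined whether $\underline H=H_\omega$ holds for all graphs.

## Appendix A. Proof of Lemma 2

Replacing one factor at a time gives $G^{\wedge n}\wedge Z\preceq G'^{\wedge n}\wedge Z$. By (3), for every $X$,

$$n\overline H(G\wedge X)\le\overline H(G^{\wedge n}\wedge Z\wedge X^{\wedge n})\le\overline H(G'^{\wedge n}\wedge Z\wedge X^{\wedge n})\le n\overline H(G'\wedge X)+\overline H(Z).$$

Divide by $n$ and let $n\to\infty$. ∎

## Appendix B. Proof of Corollary IV.2

The inclusion $F\wedge G\subseteq F\circ G$ gives $\Theta(F\circ G)\le\Theta(F\wedge G)$.

Conversely, let $I$ be independent in $F^{\wedge n}\wedge G^{\wedge n}$. Fix words $\mathbf v_0$ and $\mathbf a_{m+1}$ of length $n$. To each $((\mathbf a_t,\mathbf v_t))_{t\le m}\in I^m$, associate the vertex of $(F\circ G)^{\wedge n(m+1)}$ whose blocks are $(\mathbf a_t,\mathbf v_{t-1})$ for $1\le t\le m+1$.

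Take two distinct elements of $I^m$, and let $t$ be the last index at which they differ. If $\mathbf a_t\not\simeq\mathbf a_t'$, then block $t$ shows that the two words are distinct and non-adjacent. Otherwise $\mathbf v_t\not\simeq\mathbf v_t'$, and block $t+1$ shows the same because $\mathbf a_{t+1}=\mathbf a_{t+1}'$.

Hence $\Theta(F\circ G)^{n(m+1)}\ge|I|^m$. Take $I$ of maximum size, let $m\to\infty$, and then let $n\to\infty$. The statement for $G\circ F$ follows by symmetry. ∎

## Appendix C. Proof of Lemma 6

### A. Preliminary results

A *web vector* of $G$ is a vector $\sum_iw_i^{-1}\mathbf 1_{\mathcal S_i}$ such that:

- the sets $\mathcal S_i$ are disjoint, and no edge joins two of them;
- each $G[\mathcal S_i]$ is either a single vertex with $w_i=1$, or a copy of some $\mathrm{Web}(N_i,w_i)$.

The following is Shepherd's theorem on near-bipartite graphs, stated for their complements.

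**Theorem C.1 (from [25]).** *Let $G$ be quasi-line. The convex hull of the indicator vectors of its cliques is defined by $x\ge0$ and by inequalities $\beta\cdot x\le1$ in which $\beta$ is a web vector.*

We also need two properties of $r$, for a partition $\mathcal V=\mathcal S\sqcup\mathcal S'$.

1. We have $r(G)\le r(G[\mathcal S])+r(G[\mathcal S'])$. To see this, concatenate the two orders and use a block-diagonal matrix.
2. If no edge joins $\mathcal S$ to $\mathcal S'$, then $r(G)$ is at most the larger of these two ranks, say $\rho$. Indeed, write the entries of both matrices as $p_v\cdot q_{v'}$ with vectors in $\mathbb R^\rho$, and use this formula for all pairs of vertices.

### B. Main proof of Lemma 6

Since $b\in Q(G)$, we have $b\cdot x\le1$ on the polytope of Theorem C.1. By linear programming duality, $b\le\sum_j\lambda_j\beta_j$ coordinatewise, for some positive rational weights $\lambda_j$ summing to 1 and some web vectors

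$$\beta_j=\sum_iw_{ij}^{-1}\mathbf 1_{\mathcal S_{ij}}.$$

Choose $d$ so that every $d\lambda_j/w_{ij}$ is an integer. Put $d_v=d\sum_j\lambda_j\beta_j(v)$, so that $d_v\ge d\,b_v>0$.

Partition the vertices of $B$ so that part $j$ contains $d\lambda_j\beta_j(v)$ copies of each vertex $v$. Part $j$ consists of pieces lying over the sets $\mathcal S_{ij}$, with no edge between different pieces.

The vertices of piece $i$ can be partitioned into $d\lambda_j/w_{ij}$ induced copies of $G[\mathcal S_{ij}]$. By Lemma 5 and property 1, this piece has ordered rank at most $d\lambda_j$. By property 2, so does part $j$. Property 1 then gives $r(B)\le\sum_jd\lambda_j=d$. ∎

## Appendix D. Proof of Corollary IV.3

Hales' inequality $\alpha(G\wedge X)\le\alpha^*(G)\alpha(X)$ [13], applied $n$ times, gives $\alpha(G^{\wedge n}\wedge X^{\wedge n})\le\alpha^*(G)^n\alpha(X^{\wedge n})$. This proves the upper bound.

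For the lower bound, take $b$, $d$ and $B$ as in Lemma 6. Let $N=\sum_vd_v$ and $X=(B^{\wedge n})^c$. The diagonal of $B^{\wedge n}\wedge X$ is an independent set of size $N^n$.

The projection $B\to G$ sends distinct non-adjacent vertices to distinct non-adjacent vertices. Hence $\alpha(G^{\wedge n}\wedge X)\ge N^n$, and

$$\Theta(G\wedge X)^n=\Theta(G^{\wedge n}\wedge X^{\wedge n})\ge N^n\,\Theta(X)^{n-1}.$$

By Lemma 4, $\Theta(X)\le nNd^n$. Therefore

$$\frac{\Theta(G\wedge X)}{\Theta(X)}\ge\frac Nd\,(nN)^{-1/n}\ge(nN)^{-1/n}\sum_vb_v.$$

Let $n\to\infty$, and then let $\sum_vb_v$ approach $\alpha^*(G)$. ∎

## References

[1] N. Charpenay, M. Le Treust, A. Roumy, "Complementary graph entropy, AND product, and disjoint union of graphs," *Proc. IEEE ISIT*, 2023.

[2] N. Charpenay, M. Le Treust, A. Roumy, "On the additivity of optimal rates for independent zero-error source and channel problems," arXiv:2407.02281.

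[3] N. Alon, A. Orlitsky, "Source coding and graph entropies," *IEEE Trans. Inf. Theory* 42, 1996.

[4] P. Koulgi, E. Tuncel, S. Regunathan, K. Rose, "On zero-error source coding with decoder side information," *IEEE Trans. Inf. Theory* 49, 2003.

[5] J. Körner, G. Longo, "Two-step encoding for finite sources," *IEEE Trans. Inf. Theory* 19, 1973.

[6] E. Tuncel, J. Nayak, P. Koulgi, K. Rose, "On complementary graph entropy," *IEEE Trans. Inf. Theory* 55, 2009.

[7] K. Marton, "On the Shannon capacity of probabilistic graphs," *J. Combin. Theory B* 57, 1993.

[8] P. Vrana, "Probabilistic refinement of the asymptotic spectrum of graphs," *Combinatorica* 41, 2021; arXiv:1903.01857.

[9] J. Zuiddam, "The asymptotic spectrum of graphs and the Shannon capacity," *Combinatorica* 39, 2019.

[10] I. Sason, "Shannon capacity and related graph invariants for lexicographic products," arXiv:2608.06573, 2026.

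[11] J. Körner, G. Simonyi, Zs. Tuza, "Perfect couples of graphs," *Combinatorica* 12, 1992.

[12] A. Acín, R. Duan, D. E. Roberson, A. B. Sainz, A. Winter, "A new property of the Lovász number and duality relations between graph parameters," *Discrete Appl. Math.* 216, 2017.

[13] R. S. Hales, "Numerical invariants and the strong product of graphs," *J. Combin. Theory B* 15, 1973.

[14] A. Winter, D. Yang, "Potential capacities of quantum channels," *IEEE Trans. Inf. Theory* 62, 2016.

[15] G. Simonyi, "Graph entropy: a survey," in *Combinatorial Optimization*, DIMACS Series 20, 1995.

[16] T. Cover, A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory* 25, 1979.

[17] T. Fritz, "Resource convertibility and ordered commutative monoids," *Math. Structures Comput. Sci.* 27, 2017.

[18] N. Alon, "On the capacity of digraphs," *European J. Combin.* 19, 1998.

[19] J. Körner, C. Pilotto, G. Simonyi, "Local chromatic number and Sperner capacity," *J. Combin. Theory B* 95, 2005.

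[20] D. Bini, "Relations between exact and approximate bilinear algorithms. Applications," *Calcolo* 17, 1980.

[21] I. Csiszár, J. Körner, L. Lovász, K. Marton, G. Simonyi, "Entropy splitting for antiblocking corners and perfect graphs," *Combinatorica* 10, 1990.

[22] W. Haemers, "On some problems of Lovász concerning the Shannon capacity of a graph," *IEEE Trans. Inf. Theory* 25, 1979.

[23] L. Lovász, "On the Shannon capacity of a graph," *IEEE Trans. Inf. Theory* 25, 1979.

[24] M. Chudnovsky, N. Robertson, P. Seymour, R. Thomas, "The strong perfect graph theorem," *Ann. of Math.* 164, 2006.

[25] F. B. Shepherd, "Applying Lehman's theorems to packing problems," *Math. Programming* 71, 1995.
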